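\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\vote}{{\sf vote}}
\newcommand{\weakvote}{{\sf vote}^{\bullet}}

\title{Solving the Maximum Popular Matching Problem\\ with Matroid Constraints in Subquadratically Many Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the oracle complexity of finding a maximum popular matching under two-sided preferences and arbitrary matroid constraints. Cs\'aji, Kir\'aly and Yokoi solved this problem by an algorithm that makes $O(n^2)$ independence queries on a ground set of size $n$. We give a randomized algorithm that is always correct and makes $\tO(nr^{54/55})$ independence queries in expectation, where $r\le n$ is the largest size of a matching. The same bound holds for finding a matroid kernel. The main tool is a data structure that maintains the optimal base of an arbitrary matroid under deletions with a sublinear amortized number of independence queries.
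\end{abstract}

\section{Introduction}

A matching in a market with preferences is \emph{popular} if no other matching defeats it in a majority vote of the agents. In the marriage model, stable matchings are popular by a theorem of G\"ardenfors \cite{Gar}, but a popular matching can be twice as large as a stable one. Huang and Kavitha \cite{HK} gave the first polynomial algorithm for finding a largest popular matching. Kavitha \cite{Kav} then reduced the task to one run of deferred acceptance with two priority levels.

This approach was extended to agents with capacities by Brandl and Kavitha \cite{BK}, to laminar classifications by Nasre and Rawat \cite{NR}, and to weakly base orderable matroids by Kamiyama \cite{Kam}. Cs\'aji, Kir\'aly and Yokoi \cite{CKY} proved that it works for all matroids, and a weighted version was later solved in \cite{CKTY}. The algorithm of \cite{CKY} doubles the ground set and computes a matroid kernel by Fleiner's version of deferred acceptance \cite{Fle}. On a ground set of size $n$ this takes $O(n^2)$ independence queries. Standard sparsification \cite{EGIN} gives $\tO(nr)$ for rank $r$, which is still quadratic when $r$ is proportional to $n$. Here $\tO$ hides polylogarithmic factors.

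Subquadratic query bounds are known for several other matroid problems, including matroid intersection \cite{BBMN,Bli} and connectedness \cite{AR}. Nearly linear bounds are known for approximate matroid intersection; see for example \cite{HuKo}. These results do not seem to help with deferred acceptance, which may go through a chain of $\Omega(n)$ rejections, each depending on the previous one. We are not aware of an earlier subquadratic bound for kernels or for popular matchings in the independence oracle model.

In this paper, we show that \emph{a maximum popular matching under arbitrary matroid constraints can be found with a subquadratic number of independence queries}. The notions in the following statement are recalled in Sections~\ref{sec:kernel} and~\ref{sec:pop}.

\begin{theorem}\label{thm:main}
Let two ordered matroids on $n$ elements be given by independence oracles, and let $r\geq 1$ be the maximum size of a common independent set. There is a randomized algorithm that always returns a maximum popular common independent set and makes $\tO(nr^{54/55})$ queries in expectation. Its output is super popular and is largest among all weakly defendable common independent sets.
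\end{theorem}

In particular, $O(n^{1.982})$ queries suffice in expectation. Our bounds count oracle calls; the remaining computation takes polynomial time. The key tool concerns a single matroid and may be useful elsewhere.

\begin{theorem}\label{thm:dynamic}
Let an ordered matroid with $n$ elements and rank $r\geq 1$ be given by an independence oracle. Suppose that elements are deleted one at a time, in an order that is fixed in advance but revealed online. There is a randomized algorithm that reports the optimal base of the remaining elements after each deletion and makes $\tO(nr^{54/55})$ queries in total. With probability at least $1-1/n$, all its reports are correct.
\end{theorem}

The closest earlier results use rank oracles. Blikstad, Mukhopadhyay, Nanongkai and Tu \cite{BMNT} maintain an optimal base with $\tO(\sqrt r)$ dynamic rank queries per deletion, and de Vos and Grilnberger \cite{dVG} do so with $O(\log n)$ ordinary rank queries. One rank query tells whether a large set contains a replacement for the deleted element. The obvious independence query tests only one candidate, and this is the difficulty that we have to overcome.

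We describe the idea briefly. In the dual matroid, the task is essentially to notice when an element becomes spanned by the deleted ones. We partition the candidates into groups of two kinds. A group of the first kind is unaffected by most deletions, so it rarely has to be examined. A group of the second kind has small rank, relative to its size, in some contraction. In such a group, an element either is parallel to one of a few representatives after further contractions, or can be detected through its correlation with the rank of a random set. The structural part of the proof shows that a group of one of the two kinds can always be found.

We borrow several standard techniques: binary search in fundamental circuits \cite{CLSSW,Ngu}, sampling arguments for matroids \cite{Kar}, the isolation of a replacement element by subsampling \cite{KKM}, the detection of large Fourier coefficients from random samples \cite{GL}, and sparsification \cite{EGIN}, which was applied to matroid bases in \cite{BMNT}.

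Section~\ref{sec:kernel} contains the background on ordered matroids and kernels. In Section~\ref{sec:pop}, we recall popularity, introduce monitors, and state the theorem on monitors that underlies our results. That theorem is proved in Section~\ref{sec:proof}. Section~\ref{sec:alg} derives Theorems~\ref{thm:dynamic} and~\ref{thm:main}.

\section{Ordered matroids and matroid kernels}\label{sec:kernel}

We refer to \cite{Sch} for basic matroid theory, and write $\rk$ and $\cl$ for rank and closure. The \emph{support} of an element $y$ in a base $K$ is the unique minimal subset of $K$ that spans $y$. The \emph{greedy base} of a spanning sequence of elements consists of the terms that are not spanned by the earlier terms. We say that these terms are \emph{selected}.

An \emph{ordered matroid} is a matroid with a linear order $\succ$ on its ground set. Its \emph{optimal base} $B$ is the greedy base of the ground set listed from best to worst. Deleting an element outside $B$ does not change $B$. If $e\in B$ is deleted, then the new optimal base is $B-e+f$, where $f$ is the best remaining element outside $\cl(B-e)$, or it is $B-e$ if there is no such element. We call $f$ the \emph{replacement} of $e$.

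Let $M_1,M_2$ be ordered matroids on $S$ with orders $\succ_1,\succ_2$. A common independent set $I$ is a \emph{kernel} if for every $v\in S\setminus I$ there is $i\in\{1,2\}$ such that $\{u\in I:u\succ_i v\}+v$ is dependent in $M_i$. Thus $O(|S|)$ queries suffice to check whether a given set is a kernel.

Most of our work takes place in a dual matroid. Let $N$ be a matroid on a set $X$ with $|X|\le\nu$. A \emph{spanning query} asks whether a set spans $N$. If $N$ is the dual of $M$, this is an independence query to $M$ for the complementary set. We keep contracted elements as loops, so $N/P$ has ground set $X$ and closure $Z\mapsto\cl(P\cup Z)$. A spanning query to $N/P$ is one spanning query to $N$.

\begin{lemma}\label{lem:basic}
The following tasks can be performed with spanning queries.
\begin{itemize}
\item[(a)] Finding the greedy base of a spanning sequence, with one query per term.
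\item[(b)] Given a base $K$, a subset $\Sigma\subseteq K$ and a set $Z$, finding a subset of $\Sigma$ that is a base of $N/((K\setminus\Sigma)\cup Z)$, with $|\Sigma|$ queries.
\item[(c)] Given an ordered base $K$, finding the last member of the support of every non-loop, with $O(\nu\log\nu)$ queries.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), go through the sequence backwards, and discard a term whenever the remaining terms still span. Part (b) is (a) applied to $\Sigma$ in the contraction. For (c), go through the elements $k\in K$ backwards. A set $(K-k)\cup W$ spans if and only if some element of $W$ has $k$ in its support. Hence binary search extracts all such elements from those not yet processed, with $O(\log\nu)$ queries for each and one further query for $k$.
\end{proof}

By appending $X$ to a sequence, we can therefore find a base of any set with $O(\nu)$ queries, and its closure with $O(\nu\log\nu)$ queries.

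\section{Popularity and monitors}\label{sec:pop}

\subsection{Popularity in matroid intersection}

We use the definitions of \cite{CKY}. Each of $M_1$ and $M_2$ is given as a direct sum whose summands are the agents. Fix one of the two matroids and independent sets $I,J$. Let $\Pi$ be a family of disjoint pairs $uv$ with $u\in I\setminus J$ and $v\in J\setminus I$. It is \emph{weakly feasible} for $(I,J)$ if $I-u+v$ is independent for all $uv\in\Pi$, and $\Pi$ covers every $v\in J\setminus I$ for which $I+v$ is dependent. It is \emph{feasible} if, in addition, it covers every $u\in I\setminus J$ for which $J+u$ is dependent, each pair lies within a summand, and in each summand it covers all of $I\setminus J$ or all of $J\setminus I$. The score of $\Pi$ is
\[
|\{uv\in\Pi:u\succ v\}|-|\{uv\in\Pi:u\prec v\}|+|I|-|J|.
\]
Let $\vote_i(I,J)$ and $\weakvote_i(I,J)$ be the minimum scores in $M_i$ over feasible and weakly feasible families, respectively. A common independent set $I$ is \emph{popular} if $\vote_1(I,J)+\vote_2(I,J)\ge0$ for all common independent sets $J$. It is \emph{super popular} if the same holds for $\weakvote$, and \emph{weakly defendable} if $\weakvote_1(J,I)+\weakvote_2(J,I)\le0$ for all such $J$.

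Let $M_i'$ arise from $M_i$ by replacing each element $u$ with two parallel copies $x(u)$ and $y(u)$. In $M_1'$ all $x$-copies are better than all $y$-copies, and in $M_2'$ the opposite holds. Copies of the same type are ordered as in $M_i$.

\begin{theorem}[Cs\'aji, Kir\'aly and Yokoi \cite{CKY}]\label{thm:cky}
Super popular sets are popular, and popular sets are weakly defendable. The projection to $S$ of any kernel of $M_1'$ and $M_2'$ is super popular and is largest among all weakly defendable common independent sets.
\end{theorem}

\subsection{Monitors}

Let $N$ be a matroid on $X$ with $|X|\le\nu$, accessed by spanning queries. We assume that $\nu$ exceeds a suitable constant, and put
\[
g=\lfloor\nu^{1/55}\rfloor,\qquad \ell=\lfloor\nu/g^{34}\rfloor\ \ge g^{21}.
\]
Until the end of Section~\ref{sec:proof}, $\tO$ hides powers of $\log\nu$. \emph{With high probability} means with probability at least $1-\nu^{-c}$, where the constant $c$ can be chosen as large as we wish.

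Consider a randomized procedure that first preprocesses $N$ and then receives elements $d_1,\dots,d_\ell\in X$, one in each step. The sequence is fixed in advance. Put $D_t=\{d_1,\dots,d_t\}$. In step $t$ the procedure may make further queries, and it outputs a set of \emph{suspects}. We call it a \emph{monitor} for $U\subseteq X$ if, with high probability, the suspects include $U\cap\cl(D_t)$ in every step $t$. Its \emph{cost} is the expected number of queries plus suspects, averaged over the $\ell$ steps. Note that a monitor for $U$ in a contraction of $N$ is also a monitor for $U$ in $N$.

An independent set $F$ has an obvious monitor of cost $O(|F|)$. The following saving by a factor $g$ is what we need.

\begin{theorem}\label{thm:monitor}
Every independent set $F$ with $|F|\le\nu/g$ has a monitor of cost $\tO(\nu/g^2)$ whose preprocessing makes $\tO(g^{19}\nu)$ queries in expectation.
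\end{theorem}

\section{Proof of Theorem~\ref{thm:monitor}}\label{sec:proof}

We first construct monitors for two special kinds of sets. We then show that $F$ contains a large set of one of these kinds in a suitable contraction, and finally cover almost all of $F$ by such sets.

\subsection{Two kinds of monitors}

\begin{lemma}\label{lem:simple}
A base $U$ of $N$ has a monitor with at most $\ell$ suspects and at most $|U|$ queries in each step. It makes no query in step $t$ if $d_t$ is known to be a loop.
\end{lemma}
\begin{proof}
Use Lemma~\ref{lem:basic}(b) to find a base $U_t\subseteq U$ of $N/D_t$, and output $U\setminus U_t$. This set has at most $t$ elements and contains $U\cap\cl(D_t)$. If $d_t$ is a loop, repeat the previous output.
\end{proof}

We call $U$ \emph{$p$-dense} if $\rk(U)\le2p$ and $U$ is the union of $g$ disjoint independent sets, each of size at least $p$.

\begin{lemma}\label{lem:dense}
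If $U$ is $p$-dense and $p\ge g^{14}\ell$, then $U$ has a monitor of cost $\tO(p)$ whose preprocessing makes $\tO(\nu+g^4|U|)$ queries.
\end{lemma}
\begin{proof}
Let $u=|U|$, so $gp\le u\le2gp$. Extend a base of $U$ to a base of $N$ and contract the added elements. This does not change the restriction to $U$, so we may assume that $U$ spans $N$. A flat of rank $j$ contains at most $gj$ elements of $U$. Put
\[
\delta=g^{-2},\qquad a=100g^7,\qquad b=\lfloor u/(100a)\rfloor,\qquad \tau=\lceil p/g^5\rceil .
\]

A \emph{run} consists of a set $A\subseteq U$, which contains each element independently with probability $\delta$, and of independent uniform elements $v_1,\dots,v_u$ of $U$. Its base $K$ is the greedy base of the sequence that lists $A$, then $v_1,\dots,v_u$, and then $U$, where $A$ and $U$ are listed according to a fixed order. Let $P_i=A\cup\{v_1,\dots,v_i\}$. Split the indices $1,\dots,u$ into $O(g^7)$ \emph{blocks} of at most $b$ consecutive indices.

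Fix $f\in U$. Let $C_i$ be the parallel class of $f$ in the restriction of $N/P_{i-1}$ to $U$, and let $C_i=\emptyset$ if $f$ is a loop there. We call $f$ \emph{early} if $f\in\cl(A)$, and \emph{late} if $f\notin\cl(P_u)$. Otherwise there is a unique $i$ with $v_i\in C_i$, and $C_i$ consists of the elements of $U$ in $\cl(P_i)\setminus\cl(P_{i-1})$. Let $i'$ be the first index in the block of $i$. We call $f$ \emph{sudden} if $|C_i|\ge a$, \emph{caught} if $|C_i|<a$ and $v_i\in C_{i'}$, and \emph{missed} in the remaining case.

\begin{claim}\label{cl:types}
The expected numbers of early and of late elements are at most $2p$ each. Every element is missed with probability at most $1/100$.
\end{claim}
\begin{proof}
The expected number of early elements is at most $g\,\E|A|\le2p$. Let $\alpha_i=\E|U\setminus\cl(P_i)|$. Adding $v_{i+1}$ increases the rank with probability $\alpha_i/u$, so $\sum_{i=0}^{u-1}\alpha_i/u\le2p$. As $\alpha_i$ is nonincreasing, $\alpha_u\le2p$.

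The probability that $f$ is missed equals $\E\sum_i|C_i\setminus C_{i'}|/u$, where the sum is over the indices with $0<|C_i|<a$. These indices form an initial segment, along which $C_i$ is increasing. A block contributes at most $b/u$ times the growth of $C_i$ within that block and that segment. Hence the sum is at most $ab/u\le1/100$.
\end{proof}

\emph{First part of the monitor.} Generate $\Theta(\log\nu)$ runs. The types of all elements in a run are found by two applications of Lemma~\ref{lem:basic}(c). The first, with $K$ in its natural order, gives the indices $i$ and the classes $C_i$. The second reverses the order within each block: we have $v_i\in C_{i'}$ exactly when the last member of the support of $f$ is $v_i$ in both orders.

An element that is early or late in one of the runs is always a suspect. For every run and block, let $K'$ be the part of $K$ selected in that block, and apply Lemma~\ref{lem:simple} to $K'$ in $N/(K\setminus K')$. Whenever that monitor suspects $v_i$, we suspect the fewer than $a$ elements that are caught with index $i$. Such an element $f$ is parallel to $v_i$ in $N/(K\setminus K')$, so it is suspected whenever $f\in\cl(D_t)$. For each run, a step takes at most $|K|\le2p$ queries and yields $O(\ell ag^7)=O(p)$ caught suspects. By Claim~\ref{cl:types}, this part has cost $\tO(p)$.

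With high probability, every element that has probability more than $1/100$ of being early, late or caught is of one of these types in one of our runs. It remains to deal with the elements that are sudden with probability at least $49/50$.

\emph{Second part of the monitor.} A \emph{sample} consists of a run and the following independent choices. Mark each element of $U$ with probability $g^{-3}$. Choose $j$ uniformly from $\{0,\dots,\tau-1\}$, and let $R$ consist of $j$ independent uniform elements of $U$. Let $\Sigma$ be the set of marked elements of $A\cap K$, and put $Q=(K\setminus\Sigma)\cup R$. Note that $\E|\Sigma|\le u/g^5$. We generate $\Theta(g^4\log\nu)$ samples in the preprocessing, with $O(u)$ queries each.

Divide the steps into windows of length $g$. In step $t$, write $D=D_t$, and let $D'$ be the set of elements received before the current window. Define
\[
c(Z)=\rk(Z\cup D)-\rk(Z\cup D')\in[0,g].
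\]
For every set $Z$ and element $v$,
\begin{equation}\label{eq:influence}
c(Z)-c(Z+v)=\begin{cases}1&\text{if }v\in\cl(Z\cup D)\setminus\cl(Z\cup D'),\\0&\text{otherwise.}\end{cases}
\end{equation}
For $f\in U$ let
\[
\Delta_f=\E[c(Q)\mid f\notin A]-\E[c(Q)\mid f\in A].
\]
In each step we compute $c(Q)$ for all samples by Lemma~\ref{lem:basic}(b). This takes $\tO(g^4u/g^5)=\tO(p)$ queries in expectation. With high probability each $f$ lies in $A$ in $\Omega(g^2\log\nu)$ samples and outside $A$ in at least as many. By Hoeffding's inequality, the sample averages then estimate every $\Delta_f$ within $1/8$, with high probability. We suspect $f$ if its estimate is at least $1/2$. The variables $(\delta-\mathbf 1_{f\in A})/\sqrt{\delta(1-\delta)}$ are orthonormal, so Bessel's inequality gives
\[
\sum_{f\in U}\delta(1-\delta)\Delta_f^2\le\E[c(Q)^2]\le g^2 .
\]
Thus this rule produces $O(g^4)=O(p)$ suspects in expectation.

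We need one more rule. Let $Q_f=((K\setminus\Sigma)-f)\cup R$, and let $\mathcal E_f$ be the event that $f\in A\cap K$ and $f\in\cl(Q_f\cup D')$. Call $f$ \emph{frozen} in a sample if $f\in\Sigma$ or $\mathcal E_f$ holds. The event $\mathcal E_f$ is independent of whether $f$ is marked. The marked elements for which it holds lie in $\Sigma\cap\cl((K\setminus\Sigma)\cup R\cup D')$, a set of size at most $\tau+\ell$. Hence the expected number of frozen elements is at most
\[
u/g^5+g^3(\tau+\ell)=O(p/g^2).
\]
They can be found with $O(|A|)$ queries. Indeed, let $\Sigma'\subseteq\Sigma$ be a base of $N/(Q\cup D')$. For $f\in(A\cap K)\setminus\Sigma$, the event $\mathcal E_f$ holds if and only if $Q_f\cup D'\cup\Sigma'$ spans $N$.

At the start of each window, we find the frozen elements in a fixed collection of $\Theta(g^2\log\nu)$ samples, and suspect them throughout the window. In expectation this takes $\tO(u)$ queries per window, which is $\tO(p)$ per step, and gives $\tO(p)$ suspects. With high probability, it makes a suspect of every $f$ with $\Pr[f\text{ is frozen}\mid f\in A]>1/50$. The next claim shows that all remaining elements of $U\cap\cl(D)$ are found through their estimates.

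\begin{claim}
Suppose that $f\in U\cap\cl(D)$ is sudden with probability at least $49/50$, and that $\Pr[f\text{ is frozen}\mid f\in A]\le1/50$. Then $\Delta_f\ge3/4$.
\end{claim}
\begin{proof}
Couple a sample with $f\notin A$ and a sample with $f\in A$ by using the same values for all other random choices. Denote their sets by $K,\Sigma,Q$ and $K^+,\Sigma^+,Q^+$, respectively. Inserting $f$ into the sequence cannot cause another element to be selected, so $K^+-f\subseteq K$. Put $Z=((K^+\setminus\Sigma^+)-f)\cup R$. Each of $Q$ and $Q^+$ is obtained from $Z$ by adding at most one element. By \eqref{eq:influence}, $c(Q)-c(Q^+)\ge-1$.

With probability at least $49/50$, the element $f$ is sudden in the first sample, say with index $i$. In that case $K^+=(K-v_i)+f$, and $v_i\notin A$. Hence $Z=Z_0\cup R$ and $Q=Z+v_i$, where $Z_0=(K-v_i)\setminus\Sigma$. If moreover $f$ is not frozen in the second sample, then $Q^+=Z+f$ and $f\notin\cl(Z\cup D')$. So \eqref{eq:influence} gives $c(Q)-c(Q^+)=1$, unless $v_i$ belongs to
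\[
\Phi=U\cap\bigl(\cl(Z\cup D)\setminus\cl(Z\cup D')\bigr).
\]

To bound the probability of this exception, condition on $f$ being sudden with index $i$, on $A$ and the marks, and on all $v_h$ with $h\ne i$. Then $v_i$ is uniform in the set $C_i$, which has at least $a$ elements. All choices of $v_i$ give the same flat $\cl(P_i)$, so $Z_0$ does not depend on this choice. The set $R$ is independent of $v_i$. Let $R_j$ consist of the first $j$ terms of a sequence of independent uniform elements of $U$. By \eqref{eq:influence},
\[
\frac{\E|\Phi|}{u}=\frac1\tau\sum_{j=0}^{\tau-1}\E\bigl[c(Z_0\cup R_j)-c(Z_0\cup R_{j+1})\bigr]\le\frac g\tau .
\]
Therefore $v_i\in\Phi$ with probability at most $gu/(\tau a)\le1/50$. Altogether $c(Q)-c(Q^+)=1$ with probability at least $47/50$, and so $\Delta_f\ge44/50$.
\end{proof}

A union bound over all elements and steps completes the proof of Lemma~\ref{lem:dense}.
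\end{proof}

\subsection{Finding a set to monitor}

In the next two lemmas, $Y$ is a base of $N$ and $p_0$ is a positive integer.

\begin{lemma}\label{lem:peel}
Given $\Sigma\subseteq Y$ and $F\subseteq X$, with $\tO(g\nu)$ queries one can find either a subset of $F$ that is $p$-dense in $N/(Y\setminus\Sigma)$ for some $p\ge p_0$, or a set $L$ with $|L|<p_0$ such that $\cl((Y\setminus\Sigma)\cup L)$ contains all but at most $2g|\Sigma|$ elements of $F$.
\end{lemma}
\begin{proof}
Work in $N/(Y\setminus\Sigma)$, which has rank $|\Sigma|$. Repeatedly remove from $F$ a maximal independent subset, called a layer. Each layer spans all elements that are left, so the sizes of the layers are nonincreasing. If a layer has fewer than $p_0$ elements, stop and call it $L$. Otherwise, stop when the last $g$ layers have sizes within a factor $2$ of each other; their union is then $p$-dense, where $p$ is the size of the last layer. Before we stop, fewer than $g$ layers have their size in any one interval $(|\Sigma|/2^{j+1},|\Sigma|/2^j]$. Thus there are $O(g\log\nu)$ layers, and those preceding $L$ have total size at most $2g|\Sigma|$.
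\end{proof}

If $\Sigma$ is random, the second outcome implies that most elements of $F$ have short representations in $Y$, up to a small common set. Let $z=\lceil Cg^4\log\nu\rceil$ for a sufficiently large constant $C$.

\begin{lemma}\label{lem:short}
Let $\Sigma$ contain each element of $Y$ independently with probability $g^{-4}$. With high probability, for every $L\subseteq X$ with $|L|\le p_0$ there is a set $V$ with $|V|\le zp_0$ such that each element of $\cl((Y\setminus\Sigma)\cup L)$ is spanned by $L\cup V$ and at most $z$ elements of $Y$.
\end{lemma}
\begin{proof}
Given $L$, let $L_0\subseteq L$ be a base of $L$ in $N/(Y\setminus\Sigma)$. Extend $(Y\setminus\Sigma)\cup L_0$ to a base $Y'$ by elements of $\Sigma$, and let $\Sigma_0$ be the set of elements of $\Sigma$ not used in this extension. Then $Y'=(Y\setminus\Sigma_0)\cup L_0$ and $|\Sigma_0|=|L_0|$. The support in $Y'$ of any element of $\cl((Y\setminus\Sigma)\cup L)$ is contained in $(Y\setminus\Sigma)\cup L_0$.

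Start with $V=\emptyset$. As long as such an element has more than $z$ members of its support in $Y\setminus(\Sigma_0\cup V)$, choose one, and add the first $z$ of these members to $V$, according to a fixed order. If the process ends in fewer than $p_0$ rounds, then $V$ is as required. Otherwise, after $p_0$ rounds $V$ is a set of $zp_0$ elements of $Y$ that is disjoint from $\Sigma$. This set is determined by $L_0$, $\Sigma_0$ and the $p_0$ chosen elements, so there are at most $(\nu+1)^{3p_0}$ possibilities for it. Each of them is disjoint from $\Sigma$ with probability at most $\exp(-zp_0/g^4)$. The union bound finishes the proof.
\end{proof}

We can now prove the structural statement on which the construction rests.

\begin{lemma}\label{lem:dichotomy}
There is $\theta=\tO(g^{-3})$ with the following property. Let $F$ be a base of $N$ of size $m\ge\nu/g^2$. With $\tO(g\nu)$ expected queries one can find $P\subseteq X$ and $U\subseteq F$ such that, in $N/P$, either
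\begin{itemize}
\item[(i)] $U$ is $p$-dense for some $p\ge m/g^{18}$, or
\item[(ii)] $U$ is a base of size $\lceil m/(4g^{11})\rceil$, and at most $\theta\nu$ elements of $X$ are non-loops.
\end{itemize}
\end{lemma}
\begin{proof}
We describe a trial that makes $\tO(g\nu)$ queries and succeeds with probability at least $1/2$. Put
\[
s=\lfloor m/2\rfloor,\qquad p_0=\lceil m/g^{18}\rceil,\qquad \eta=g^{-7},\qquad \omega=g^{-4}/10 .
\]
Draw independent uniform elements $x_1,\dots,x_s$ of $X$. Let $T$ contain each index in $\{1,\dots,s\}$ with probability $\eta$, let $W$ contain each index in $T$ with probability $\omega$, and let $\Gamma$ contain each element of $F$ with probability $g^{-11}$, all independently. Write $x_J=\{x_i:i\in J\}$ and $\overline T=\{1,\dots,s\}\setminus T$.

Let $Y^+$ be the greedy base of the sequence $x_1,\dots,x_s$ followed by $F$ in a fixed order. Let $Y$ be the greedy base of the same sequence with the terms $x_i$, $i\in T$, omitted. Every term selected for $Y^+$ and not omitted is also selected for $Y$. Let $\Sigma^+$ contain each element of $Y^+$ independently with probability $g^{-4}$, and put
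\[
\Sigma=\Gamma\cap(Y\setminus x_{\overline T}),\qquad P_0=Y\setminus\Sigma,\qquad P_1=P_0\cup x_W .
\]
Note that $P_0$ spans $x_{\overline T}$.

Apply Lemma~\ref{lem:peel} to $F$ with the pair $(Y^+,\Sigma^+)$ and with the pair $(Y,\Sigma)$. If a dense set is found, we have (i). Otherwise we examine $N/P_1$. Since $Y\setminus x_{\overline T}$ is a subset of $F$ of size at least $m/2$, with high probability $|\Sigma|\ge0.4\,m/g^{11}$ and $|W|\le0.1\,m/g^{11}$. Then $N/P_1$ has a base inside $\Sigma$ of size at least $0.3\,m/g^{11}$. If $N/P_1$ has at most $\theta\nu$ non-loops, we obtain (ii) by contracting the surplus elements of this base. Both conditions can be checked by Lemma~\ref{lem:basic}.

Let $\mathcal N$ be the event that no dense set is found and that the conclusion of Lemma~\ref{lem:short} holds for $(Y^+,\Sigma^+)$. Let $\xi$ be the number of indices $i\in T\setminus W$ with $x_i\notin\cl(P_1)$.

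\begin{claim}\label{cl:xi}
$\E[\xi\,\mathbf 1_{\mathcal N}]=\tO(m/g^{10})$.
\end{claim}
\begin{proof}
On $\mathcal N$, Lemmas~\ref{lem:peel} and~\ref{lem:short} give a set $L^+$ of size at most $(z+1)p_0$ with the following property. For all but $2g|\Sigma^+|$ elements $f\in F$, there is $Y_f\subseteq Y^+$ with $|Y_f|\le z$ and $f\in\cl(L^+\cup Y_f)$. Choose each $Y_f$ minimal. Then
\begin{equation}\label{eq:swap}
y\in\cl\bigl(L^+\cup(Y_f-y)\cup\{f\}\bigr)\qquad\text{for all }y\in Y_f .
\end{equation}
As $F$ is independent, the sets $Y_f$ cover all but at most $2g|\Sigma^+|+|L^+|$ of the $m$ elements of $Y^+$. For each covered $y$, fix $f(y)$ with $y\in Y_{f(y)}$. We make all these choices as functions of $x_1,\dots,x_s$ and $\Sigma^+$ only, so they do not depend on $T$, $W$ or $\Gamma$. The second application of Lemma~\ref{lem:peel} gives a set $L$ with $|L|<p_0$ such that all but $2g|\Sigma|$ elements of $F$ lie in $\cl(P_0\cup L)$.

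Call an index $i$ selected if the term $x_i$ is selected for $Y^+$. An index $i\in T$ is \emph{bad} if one of the following holds, where $y=x_i$.
\begin{itemize}
\item[(1)] The index $i$ is not selected, and $y\notin\cl(x_{\overline T})$.
\item[(2)] It is selected, and $y$ is not covered.
\item[(3)] It is selected, $y$ is covered, and $Y_{f(y)}-y$ contains an element of $\Gamma$ or an element $x_j$ with $j\in T$ selected.
\item[(4)] It is selected, neither (2) nor (3) holds, and $f(y)\notin\cl(P_0\cup L)$.
\end{itemize}
We show that the expected number of bad indices on $\mathcal N$ is $\tO(m/g^{10})$.

For (1), let $\pi_k$ be the probability that $k$ independent uniform elements of $X$ span a further such element, and let $\pi_k=0$ for $k<0$. The sequence $\pi_k$ is nondecreasing. An index $i$ of type (1) has $x_i$ spanned by the earlier terms, but not by those earlier terms whose indices are outside $T$. Given $T$, this happens with probability $\pi_{i-1}-\pi_{i-1-k_i}$, where $k_i=|T\cap\{1,\dots,i-1\}|$. The number $k_i$ is independent of whether $i\in T$. So the expected number of indices of type (1) is at most
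\[
\eta\,\E\sum_{i=1}^s(\pi_{i-1}-\pi_{i-1-|T|})\le\eta\,\E|T|\le m/g^{14}.
\]
The expected number of type (2) is at most $\eta\,(2g\,\E|\Sigma^+|+(z+1)p_0)=\tO(m/g^{10})$. For type (3), it is at most $s\eta z(\eta+g^{-11})=\tO(m/g^{10})$. Distinct indices of type (4) have distinct elements $f(y)$, since otherwise (3) would hold. Hence their expected number is at most $2g\,\E|\Sigma|\le2m/g^{10}$.

Now let $i\in T$ be \emph{good}, that is, not bad, and put $y=x_i$. If $i$ is not selected, then $y\in\cl(P_0)$. If it is selected, then $Y_{f(y)}-y\subseteq Y\setminus\Gamma\subseteq P_0$ and $f(y)\in\cl(P_0\cup L)$. By \eqref{eq:swap}, in both cases $y\in\cl(P_0\cup L\cup L^+)$. So the elements with good indices have rank at most $(z+2)p_0$ in $N/P_0$.

Condition on everything except $W$. The event $x_i\notin\cl(P_0\cup x_{W-i})$ is independent of whether $i\in W$. The good indices in $W$ for which it holds give an independent set of $N/P_0$, so there are at most $(z+2)p_0$ of them. Thus the expected number of all good indices for which it holds is at most $(z+2)p_0/\omega=\tO(m/g^{10})$. Every index counted by $\xi$ is either bad or one of these.
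\end{proof}

Write the bound of Claim~\ref{cl:xi} as $\kappa m/g^{10}$, where $\kappa\ge1$ is polylogarithmic in $\nu$, and set $\theta=100\kappa/g^3$. The set $P_1$ does not depend on the elements $x_i$ with $i\in T\setminus W$. Given $P_1$, $T$ and $W$, these elements are still independent and uniform. With high probability there are at least $m/(4g^7)$ of them. By the Chernoff bound, the following implication therefore holds with high probability: if $N/P_1$ has more than $\theta\nu$ non-loops, then
\[
\xi\ge\theta m/(8g^7)>12\kappa m/g^{10}.
\]
By Markov's inequality, this inequality and $\mathcal N$ hold together with probability at most $1/12$. Hence the trial fails with probability at most $1/12+o(1)$.
\end{proof}

\subsection{Covering the independent set}

We now prove Theorem~\ref{thm:monitor}. We keep a \emph{load} for every element of $X$, initially zero, and let $H$ be the set of elements whose load is at least $\nu/g^2$. Repeat the following operation.

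Let $F^\circ$ be a base, in $N/H$, of the part of $F$ that has no monitor yet. Stop if $|F^\circ|<\nu/g^2$. Otherwise extend $F^\circ$ to a base of $N/H$ and contract the added elements. Apply Lemma~\ref{lem:dichotomy} to the resulting matroid and its base $F^\circ$. In case (i), we have $p\ge\nu/g^{20}\ge g^{14}\ell$, so Lemma~\ref{lem:dense} gives a monitor for $U$. In case (ii), use the monitor of Lemma~\ref{lem:simple} for $U$, and add $|U|$ to the load of every non-loop of the contraction given by (ii). When we stop, all elements of $F$ without a monitor become permanent suspects.

The sets $U$ are disjoint, so the total load is at most $\theta\nu\cdot\nu/g$. Consequently $|H|\le\theta g\nu=\tO(\nu/g^2)$. Since $F$ is independent, there are at most $\nu/g^2+|H|=\tO(\nu/g^2)$ permanent suspects.

The monitors from case (i) have total cost $\tO(|F|/g)=\tO(\nu/g^2)$. In step $t$, the number of queries made by the monitors from case (ii) is at most the load of $d_t$. An element of $H$ is a loop in all later contractions, so no load exceeds $2\nu/g^2$. There are $O(g^{12})$ monitors from case (ii), and they have $O(g^{12}\ell)=O(\nu/g^2)$ suspects in total. Thus the combined monitor has cost $\tO(\nu/g^2)$.

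Finally, each set $U$ has at least $\nu/g^{19}$ elements, so the operation is performed at most $g^{18}$ times. The expected number of preprocessing queries is $\tO(g^{18}\cdot g\nu+g^4|F|)=\tO(g^{19}\nu)$. This proves Theorem~\ref{thm:monitor}. \qed

\section{Algorithm}\label{sec:alg}

We first turn monitors into a method for finding replacements. Consider an ordered matroid $M$ and a \emph{working set} of at most $\nu$ of its elements. An \emph{update} is either a deletion from the working set or an insertion that does not change its optimal base.

\begin{lemma}\label{lem:epoch}
For any fixed sequence of at most $\ell$ updates, the optimal base of the working set can be maintained, correctly with high probability, using $\tO(\ell\nu/g)$ independence queries in expectation.
\end{lemma}
\begin{proof}
Let $X$ be the initial working set and $B_0$ its optimal base. Let $N$ be the dual of $M|X$. Then $F=X\setminus B_0$ is a base of $N$. Split $F$ into at most $2g$ intervals of the order $\succ$, each of size at most $\nu/g$. For every interval and every $j\in\{0,\dots,\lceil\log_2\nu\rceil\}$, draw $\Theta(\log\nu)$ random subsets $F'$ of the interval, keeping each element with probability $2^{-j}$. For each $F'$, build the monitor of Theorem~\ref{thm:monitor} in $N/(F\setminus F')$. Every deleted element of $X$ is passed to all monitors.

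Suppose that an element $e$ of the current optimal base $B$ is deleted. Let $D$ be the set of elements of $X$ deleted so far, including $e$ if $e\in X$, and let
\[
C=(X\setminus D)\setminus\cl_M(B-e).
\]
An element of $B_0$ stays in the optimal base until it is deleted, so $C\subseteq F$. With high probability, every interval that meets $C$ has a subset $F'$ for which $F'\cap C$ is a single element $f$. Indeed, for a suitable $j$ each subset has this property with constant probability. All elements of $(B_0\cup F')\setminus D$ other than $f$ then lie in $\cl_M(B-e)$, so $f$ is a coloop of the restriction of $M$ to this set. By duality,
\[
f\in\cl_N\bigl((F\setminus F')\cup D\bigr).
\]
Hence $f$ is a current suspect of the monitor for $F'$.

One query tests whether an element belongs to $C$. By testing all suspects, we find the first interval that meets $C$, if there is one. We then test all elements of that interval and all inserted elements that are still present. The best element found outside $\cl_M(B-e)$ is the replacement.

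There are $\tO(g)$ monitors. Their steps and the tests take $\tO(\ell\nu/g+\ell^2)=\tO(\ell\nu/g)$ queries in expectation. Their preprocessing takes $\tO(g^{20}\nu)$ queries, which is within the same bound because $\ell\ge g^{21}$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:dynamic}]
Compute $r$ greedily. Split the ground set into $\lceil n/r\rceil$ parts of size at most $r$, and place them at the leaves of a balanced binary tree. The working set of a leaf consists of the remaining elements of its part. The working set of an inner node is the union of the optimal bases of its children. Thus every node has as its optimal base the optimal base of all remaining elements below it.

When $e$ is deleted, we proceed upwards from its leaf. If the base of a child loses $e$ and gains $f$, we first insert $f$ at the parent and then delete $e$ there. The insertion does not change the base of the parent, since $f$ is spanned by better elements of the old base of the child. So each deletion causes $O(\log n)$ updates, and all working sets have at most $\nu=2r+1$ elements.

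If $r$ is bounded by a constant, we find replacements by scanning the working set. Otherwise we apply Lemma~\ref{lem:epoch} at each node, starting afresh after every $\ell$ updates. We run $\Theta(\log n)$ independent copies at each node and take the best replacement that any of them finds. With probability at least $9/10$, no replacement is ever wrong. As long as this is so, the updates at each node form a sequence that was fixed in advance. There are $O(n/r)$ nodes and $O(n\log n)$ updates, and $\ell\le\nu$. For these sequences, the expected total number of queries is therefore $\tO(n\nu/g)=\tO(nr^{54/55})$.

Abort the procedure if it exceeds ten times this bound. It then succeeds with probability at least $4/5$. Reporting the majority answer of $\Theta(\log n)$ independent copies of the whole procedure gives the theorem.
\end{proof}

\begin{theorem}\label{thm:kernel}
Under the assumptions of Theorem~\ref{thm:main}, a kernel can be found by a randomized algorithm that is always correct and makes $\tO(nr^{54/55})$ independence queries in expectation.
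\end{theorem}
\begin{proof}
Greedily find an inclusionwise maximal common independent set $I_0$. Then $|I_0|\le r\le2|I_0|$. Truncating $M_1$ to rank at most $2|I_0|+1$ does not affect the independence of sets of size at most $r+1$, so it does not change the kernels. We may thus assume that $M_1$ has rank $O(r)$.

We use Fleiner's algorithm \cite{Fle} with one proposal at a time. It keeps a set $Z$ of rejected elements, the optimal base $B$ of $M_1|(S\setminus Z)$, and a set $I\subseteq B$. Initially $Z=I=\emptyset$. While $I\ne B$, do the following.
\begin{enumerate}
\item Add to $I$ the $\succ_1$-best element of $B\setminus I$.
\item If $I$ is now dependent in $M_2$, move the $\succ_2$-worst element of its unique circuit from $I$ to $Z$, and update $B$.
\end{enumerate}
The inclusion $I\subseteq B$ is preserved, because $B$ loses only the rejected element. After each iteration, $I$ is the optimal base of $M_2|(I\cup Z)$. At termination, $I$ is also the optimal base of $M_1|(S\setminus Z)$, so it is a kernel. Each element is added to $I$ at most once. The element rejected in step 2 is the last element of the shortest dependent prefix of $I$ in the order $\succ_2$, and binary search finds it with $O(\log n)$ queries.

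We maintain $B$ by Theorem~\ref{thm:dynamic}. As long as its reports are correct, the rejections follow a sequence that depends only on the instance. Hence the theorem applies, and with probability at least $1/2$ we obtain a kernel within $n$ iterations and $\tO(nr^{54/55})$ queries. After at most $n$ iterations we stop and check the result with $O(n)$ queries. If it is not a kernel, we start again. The expected number of attempts is at most two.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:main}]
The matroids $M_1'$ and $M_2'$ have $2n$ elements, and their largest common independent sets have size $r$. A query to $M_i'$ takes at most one query to $M_i$. Find a kernel of $M_1'$ and $M_2'$ by Theorem~\ref{thm:kernel}, and output its projection to $S$. By Theorem~\ref{thm:cky}, this set has all the stated properties.
\end{proof}

\begin{remark}\label{rem:rank}
With rank oracles the problem is much easier. Using the data structure of \cite{dVG} in place of Theorem~\ref{thm:dynamic} gives a deterministic algorithm with $O(n\log n)$ queries. For either type of oracle, $\Omega(n)$ queries are necessary, even with randomization. Indeed, for two matroids of rank one, a maximum popular set is nonempty exactly when their sets of non-loops intersect. Each query reveals one bit about one of these two sets, so the communication lower bound for set disjointness \cite{KS} applies.
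\end{remark}

\section{Conclusion}

We have shown that maximum popular matchings and kernels in arbitrary matroids can be found with a subquadratic expected number of independence queries. The improvement comes entirely from the proposing side of deferred acceptance, where an optimal base can be maintained without examining most candidates for each replacement.

Our result does not determine the query complexity of the problem. In view of Remark~\ref{rem:rank}, the natural target is $\tO(n)$ independence queries, and we can neither attain this bound nor rule it out. The exponent $54/55$ has not been fully optimized. However, the monitor of Lemma~\ref{lem:dense} trades the length of its windows against the number of its samples, so a nearly linear bound seems to require a different idea. We also leave open whether a deterministic algorithm can find a maximum popular matching with $O(n^{2-\varepsilon})$ independence queries for some $\varepsilon>0$.

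\end{document}
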